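\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{fact*}{Fact}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CY}{Calabi--Yau}
\newcommand{\kh}{K\"ahler}

\title{Isospectral Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

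\begin{document}
\maketitle

\begin{abstract}
We show that the spectrum of a Ricci-flat \kh{} metric with holonomy $\SU(n)$ determines neither the metric nor the underlying manifold. We give two explicit \CY{} threefolds which are isospectral on functions, forms, tensors and spinors, and which are not homotopy equivalent. They are free quotients of one highly symmetric threefold, and are distinguished by the cubic forms on their second cohomology lattices. We also construct $2^{n-1}$ isospectral, pairwise non-isometric \CY{} manifolds in every odd dimension $n\ge 3$, and an isospectral pair with non-isomorphic fundamental groups.
\end{abstract}

\section*{Introduction}

By a \emph{\CY{} manifold} of dimension $n$ we mean a compact \kh{} manifold of complex dimension $n$ whose holonomy group equals $\SU(n)$. Its metric is Ricci-flat, and by Yau's theorem \cite{Yau} every \kh{} class contains exactly one Ricci-flat \kh{} metric. For $n\geq 2$ the fundamental group is finite.

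Two compact Riemannian manifolds are \emph{isospectral} if their Laplacians on functions have the same eigenvalues with the same multiplicities. We call two \CY{} manifolds \emph{strongly isospectral} if this also holds for the Laplacian on $(p,q)$-forms for all $p$ and $q$, for the Lichnerowicz Laplacian on every tensor bundle, and for the Dirac operator $\sqrt2(\bar\partial+\bar\partial^*)$ on $(0,\bullet)$-forms.

The question whether the spectrum determines the shape was popularized by Kac \cite{Kac}. Among flat manifolds it has a negative answer, by Milnor's sixteen-dimensional tori \cite{Milnor}; see \cite{CS,DM} for further flat examples. Sunada \cite{Sunada} found a general source of isospectral pairs, namely quotients by almost conjugate subgroups of a finite group of isometries. For \CY{} manifolds the spectra above give the Kaluza--Klein masses of a string compactification, and they have been studied numerically \cite{BBDO}. As far as we know, Kac's question has remained open for these manifolds, the isospectral Ricci-flat examples in the literature all having a flat factor.

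In this paper we answer it in the negative, in three ways.
\begin{enumerate}[(i)]
\item There are strongly isospectral \CY{} threefolds which are not homotopy equivalent (Theorem \ref{main}). Three is the least possible dimension for this, since all elliptic curves are diffeomorphic, and so are all K3 surfaces.
\item For every odd $n\ge3$ there are $2^{n-1}$ strongly isospectral, pairwise non-isometric \CY{} $n$-folds (Theorem \ref{many}).
\item There are strongly isospectral \CY{} manifolds of which one has abelian and the other non-abelian fundamental group (Theorem \ref{fundamental}).
\end{enumerate}
We do not settle the question for simply connected \CY{} manifolds, which include all those of even dimension.

All three results use Sunada's method. The point is to start from a manifold with a large automorphism group. That group is allowed to have fixed points, and it serves only to make the elements of two small, freely acting subgroups conjugate. The varieties we start from are of well-known kinds. In (i) we use one of Schoen's fibre products \cite{Schoen}, whose free quotients were studied in \cite{BD,CD,Braun}. In (ii) we use the Kummer construction of Cynk and Hulek \cite{CH}; for its quotients by translations in dimension three see \cite{DW}. In (iii) we use a complete intersection in a projectivized regular representation, as Beauville \cite{Bea99} did for the quaternion group. What is new is the choice of symmetric members and subgroups which makes the quotients isospectral, and the proof that these quotients differ.

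Section \ref{preliminary} collects what we need on spectra and on free quotients. Section \ref{threefolds} constructs the two threefolds and computes their cubic forms. Section \ref{examples} contains the examples in higher dimensions. Throughout, $\omega=e^{2\pi i/3}$.

\section{Preliminaries}\label{preliminary}

\subsection{Almost conjugate subgroups}

Two subgroups $U_1$, $U_2$ of a finite group $G$ are \emph{almost conjugate} if there is a bijection $U_1\to U_2$ sending each element to one of its $G$-conjugates. This is the case, for instance, if $|U_1|=|U_2|$ and all nontrivial elements of $U_1\cup U_2$ are conjugate in $G$.

The next statement is Sunada's theorem \cite{Sunada}, in its version for natural operators \cite{DG}, applied to Yau's metric.

\begin{proposition}\label{sunada}
Let $X$ be a simply connected projective manifold of odd dimension $n\ge3$, with trivial canonical bundle and $h^{q,0}(X)=0$ for $0<q<n$. Let a finite group $G$ act holomorphically on $X$ and fix a \kh{} class $\kappa$. Let $U_1,U_2\subset G$ be almost conjugate subgroups which act freely. Then the Ricci-flat \kh{} metric in $\kappa$ descends to $X/U_1$ and $X/U_2$, and makes them strongly isospectral \CY{} manifolds.
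\end{proposition}

\begin{proof}
The Ricci-flat \kh{} metric in $\kappa$ is unique, hence $G$-invariant. By the decomposition theorem \cite{Bea83}, $X$ is a product of manifolds with holonomy $\SU(m)$ or $\operatorname{Sp}(m)$. The assumption on $h^{q,0}$ leaves only one factor, with holonomy $\SU(n)$. Suppose that $u\in U_j\setminus\{1\}$ acts on $\HH^n(X,\mathcal O_X)$ by the scalar $c$. As $u$ has no fixed points and $n$ is odd, the holomorphic Lefschetz formula gives $1-c=0$. So the parallel volume form descends, and $X/U_j$ has holonomy $\SU(n)$ as well.

Each operator in the definition of strong isospectrality is elliptic and self-adjoint, and commutes with $G$. Let $W$ be one of its eigenspaces on $X$. The eigenspace for the same eigenvalue on $X/U_j$ is $W^{U_j}$, and
\[
\dim W^{U_j}=\frac1{|U_j|}\sum_{u\in U_j}\Tr(u|W).
\]
The trace is a class function on $G$, so this number is independent of $j$.
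\end{proof}

\subsection{Free quotients and their lattices}

Let $X$ be as in Proposition \ref{sunada}, and let a finite group $U$ act freely and holomorphically on it. Since $\HH^1(\mathcal O)$ and $\HH^2(\mathcal O)$ vanish, we have $\Pic=\HH^2(\,\cdot\,,\ZZ)$ for both $X$ and $X/U$. The pullback of $\HH^2(X/U,\ZZ)$ is a sublattice of the invariant lattice $\Pic(X)^U$, and it can be a proper one.

Assume that $U\cong(\ZZ/3)^2$, with generators $u,u'$. If the class of a line bundle $\mathcal L$ is invariant, then $u$ and $u'$ lift to automorphisms of $\mathcal L$, each unique up to a scalar. The commutator of the lifts is a scalar $e_{\mathcal L}(u,u')\in\CC^*$. It is independent of the lifts and multiplicative in $\mathcal L$. We will use the following standard criterion.

\begin{lemma}\label{descent}
A class $\mathcal L\in\Pic(X)^U$ is pulled back from $X/U$ if and only if $e_{\mathcal L}(u,u')=1$.
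\end{lemma}

\begin{proof}
As the action is free, $\mathcal L$ descends exactly when the action of $U$ lifts to $\mathcal L$. The lifts of $u$ and $u'$ can be rescaled to have order three. They then define an action of $U$ if and only if they commute.
\end{proof}

\section{Finding isospectral threefolds}\label{threefolds}

We first recall the Hesse pencil of plane cubics
\[
E_\lambda\colon\quad x_0^3+x_1^3+x_2^3=3\lambda\, x_0x_1x_2,\qquad\lambda\in\PP^1.
\]
Blowing up its nine base points gives a rational elliptic surface $B\to\PP^1$, of which the nine exceptional curves are sections. Let $T\cong\FF_3^2$ be the subgroup of $\PGL_3(\CC)$ generated by
\begin{equation}\label{heisenberg}
(x_0,x_1,x_2)\mapsto(x_0,\omega x_1,\omega^2x_2),\qquad (x_0,x_1,x_2)\mapsto(x_1,x_2,x_0).
\end{equation}
The following is classical; see \cite[\S\S 2 and 4]{AD}.

\begin{fact*}
The singular members of the pencil are four triangles, lying over
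\[
S=\{\infty,1,\omega,\omega^2\}.
\]
The group $T$ preserves every member, acts freely on the smooth ones, and permutes the base points transitively. The projective transformations preserving the pencil form the \emph{Hessian group} $\Gamma=T\rtimes\SL(T)$. It acts on $B$, and it acts on $\PP^1$ through $\PSL(T)\cong A_4$. The latter action is faithful and is generated by
\begin{equation}\label{tetrahedral}
\lambda\mapsto\omega\lambda,\qquad\lambda\mapsto\frac{\lambda+2}{\lambda-1}.
\end{equation}
\end{fact*}

We write $\bar\gamma$ for the automorphism of $\PP^1$ induced by $\gamma\in\Gamma$.

\subsection{The construction}

Consider the involution $\nu(\lambda)=-2/\lambda$. It conjugates the first map in (\ref{tetrahedral}) to its inverse and commutes with the second, so it normalizes $A_4$. Moreover
\[
\nu(S)=\{0,-2,-2\omega,-2\omega^2\}
\]
is disjoint from $S$. Let $B'\to\PP^1$ be the surface $B$ with its fibration composed with $\nu$, and put $X=B\times_{\PP^1}B'$. With $\lambda=t/s$, this is the subvariety of $\PP^1\times\PP^2\times\PP^2$ given by
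\begin{equation}\label{equations}
\begin{cases}
s\,(x_0^3+x_1^3+x_2^3)-3t\,x_0x_1x_2=0,\\
t\,(y_0^3+y_1^3+y_2^3)+6s\,y_0y_1y_2=0.
\end{cases}
\end{equation}
Its fibre over $\lambda$ is $E_\lambda\times E_{\nu(\lambda)}$, and at least one of the two factors is smooth. We denote by $F$, $H$, $H'$ the pullbacks to $X$ of the hyperplane classes of the three projective spaces.

\begin{lemma}[cf.\ \cite{Schoen}]\label{smooth}
The threefold $X$ is smooth and simply connected, its canonical bundle is trivial, and $h^{1,0}(X)=h^{2,0}(X)=0$.
\end{lemma}

\begin{proof}
Near any point of $X$ one of the projections to $B$ and $B'$ is smooth, so $X$ is smooth. The canonical bundle is trivial by adjunction. Away from the fibres over $\nu(S)$, the map $X\to B$ is a locally trivial fibration with a section. Hence $\pi_1(X)$ is generated by loops in this section and loops in any one smooth fibre. The section extends to a copy of $B$ in $X$. The fibre can be chosen in the preimage of a section of $B\to\PP^1$, which is a copy of $B'$. Both surfaces are simply connected, and therefore so is $X$. Finally, $h^{2,0}=h^{1,0}=0$ by Serre duality.
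\end{proof}

The group
\[
G=\{(\gamma,\gamma')\in\Gamma\times\Gamma\colon\ \bar\gamma'=\nu\bar\gamma\nu^{-1}\},
\]
of order $3888$, acts on $X$ and fixes $F$, $H$ and $H'$. Conjugation by $\nu$ is an automorphism of $\PSL(T)\cong A_4$. Every automorphism of this group is induced by $\PGL(T)\cong S_4$, so we can fix $N\in\GL(T)$ inducing this one. Then
\begin{equation}\label{group}
G=(T\times T)\rtimes\{(A,\pm NAN^{-1})\colon A\in\SL(T)\}.
\end{equation}
For $\psi\in\GL(T)$ let
\[
U_\psi=\{(u,\psi u)\colon u\in T\}\subset T\times T
\]
be its graph.

\begin{lemma}\label{subgroups}
Every $U_\psi$ acts freely on $X$. There are $\psi_+,\psi_-\in\GL(T)$ with $\det\psi_\pm=\pm1$ such that $U_{\psi_+}$ and $U_{\psi_-}$ are almost conjugate in $G$.
\end{lemma}

\begin{proof}
A nontrivial element of $U_\psi$ has both components nontrivial. It preserves each fibre $E_\lambda\times E_{\nu(\lambda)}$ and has no fixed point on a smooth factor. This proves the first claim.

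Let $\mathcal C\subset T\times T$ be the set of pairs $(u,Nv)$ such that $(u,v)$ is a basis of $T$. By (\ref{group}), such a pair is conjugate in $G$ to $(Au,\pm NAv)$ for every $A\in\SL(T)$ and both signs. Since $\FF_3^*=\{\pm1\}$, every basis of $T$ has the form $(Au,\pm Av)$. So all elements of $\mathcal C$ are conjugate.

If $\varphi\in\GL(T)$ has no eigenvector in $T$, then $(u,\varphi u)$ is a basis for each $u\neq0$. Hence all nontrivial elements of $U_{N\varphi}$ lie in $\mathcal C$. The matrices
\[
\varphi_1=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
\varphi_2=\begin{bmatrix}0&1\\1&-1\end{bmatrix}
\]
have characteristic polynomials $z^2+1$ and $z^2+z-1$, which have no roots in $\FF_3$. Their determinants are $1$ and $-1$. We take $N\varphi_1$ and $N\varphi_2$, in the appropriate order, as $\psi_+$ and $\psi_-$.
\end{proof}

From now on we put $U_\pm=U_{\psi_\pm}$ and $Y_\pm=X/U_\pm$.

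\subsection{The two lattices}

\begin{lemma}\label{invariant}
For both signs, $\Pic(X)^{U_\pm}=\ZZ H\oplus\ZZ H'\oplus\ZZ F$.
\end{lemma}

\begin{proof}
Let $f\in\Pic(B)$ and $f'\in\Pic(B')$ be the fibre classes. We claim that pullback gives an exact sequence
\begin{equation}\label{picard}
0\longrightarrow\ZZ\cdot(f,-f')\longrightarrow\Pic(B)\oplus\Pic(B')\longrightarrow\Pic(X)\longrightarrow0.
\end{equation}
The generic fibres $\mathcal E$ and $\mathcal E'$ of $B$ and $B'$ are elliptic curves over $\CC(\lambda)$ with different places of bad reduction. So they are not isogenous, and
\[
\Pic(\mathcal E\times\mathcal E')=\Pic(\mathcal E)\oplus\Pic(\mathcal E').
\]
Every closed fibre of $X\to\PP^1$ has an irreducible factor, so each of its components is pulled back from $B$ or from $B'$. This proves surjectivity.

Suppose that $(D,D')$ maps to zero. Restricting to $B\times_{\PP^1}\sigma'\cong B$, where $\sigma'$ is a section of $B'$, we get $D+(D'\cdot\sigma')f=0$. In the same way $D'$ is a multiple of $f'$. Both $f$ and $f'$ pull back to the non-torsion class $F$, and the claim follows.

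The group $U_\pm$ acts trivially on the first term of (\ref{picard}), and $\HH^1(U_\pm,\ZZ)=\Hom(U_\pm,\ZZ)=0$. So the sequence stays exact after taking invariants. On each surface $U_\pm$ acts through the whole of $T$, which fixes the class $h$ of a line and permutes the exceptional classes $e_1,\ldots,e_9$ transitively. Therefore $\Pic(B)^T$ has the basis $h$, $f=3h-\sum e_i$, and similarly for $B'$.
\end{proof}

The two invariant lattices thus coincide. The classes which descend, however, form different sublattices of index three.

\begin{proposition}\label{cubic}
Pullback identifies $\HH^2(Y_\pm,\ZZ)$ modulo torsion with
\[
\Lambda_\pm=\{aH+bH'+cF\colon\ a,b,c\in\ZZ,\ \ a\pm b\equiv0 \pmod 3\}.
\]
If $D\in\HH^2(Y_\pm,\ZZ)$ pulls back to $aH+bH'+cF$, then
\[
D^3=ab\,(a+b+6c).
\]
\end{proposition}

\begin{proof}
The kernel of the pullback is torsion, by the transfer. The image lies in the lattice of Lemma \ref{invariant}, and we determine it using Lemma \ref{descent}.

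The commutator of the two linear maps (\ref{heisenberg}) is a primitive cube root of unity. So the commutator pairing of $\mathcal O_{\PP^2}(1)$ is a nondegenerate alternating pairing $e\colon T\times T\to\mu_3$. In particular $e(\psi u,\psi u')=e(u,u')^{\det\psi}$ for $\psi\in\GL(T)$. The pairing of $F$ is trivial, because $U_\pm$ acts trivially on $\PP^1$. Let $u,u'$ be a basis of $T$. On the corresponding generators of $U_\pm$, the pairing of $aH+bH'+cF$ equals
\[
e(u,u')^a\,e(\psi_\pm u,\psi_\pm u')^b=e(u,u')^{a\pm b}.
\]
This is $1$ exactly when $a\pm b\equiv0\pmod3$.

The class of $X$ in $\PP^1\times\PP^2\times\PP^2$ is $(F+3H)(F+3H')$. It follows that the only nonzero monomials of degree three in $F,H,H'$ on $X$ are
\[
H^2H'=3,\qquad HH'^2=3,\qquad HH'F=9.
\]
Hence $(aH+bH'+cF)^3=9ab(a+b+6c)$. It remains to divide by the degree of $X\to Y_\pm$, which is $9$.
\end{proof}

\begin{theorem}\label{main}
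The threefolds $Y_+$ and $Y_-$ are not homotopy equivalent. For every Ricci-flat \kh{} metric on $Y_+$ there is a Ricci-flat \kh{} metric on $Y_-$ such that $Y_+$ and $Y_-$ are strongly isospectral \CY{} threefolds.
\end{theorem}

\begin{proof}
By Lemma \ref{invariant}, a \kh{} class on $Y_+$ pulls back to a real combination of $H$, $H'$ and $F$, which is $G$-invariant. The second assertion now follows from Proposition \ref{sunada} together with Lemmas \ref{smooth} and \ref{subgroups}.

By Proposition \ref{cubic}, every $D\in\HH^2(Y_+,\ZZ)$ has $D^3\equiv0\pmod3$, since $3$ divides $a+b+6c$. On the other hand $H+H'\in\Lambda_-$ gives a class on $Y_-$ with $D^3=2$. So the integral cohomology rings are not isomorphic.
\end{proof}

\begin{remark*}
Both threefolds have fundamental group $(\ZZ/3)^2$. They have $h^{1,1}=3$ by Lemma \ref{invariant}. All fibres of $X\to\PP^1$ have Euler characteristic zero, so they also have $h^{2,1}=3$.
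\end{remark*}

\section{Examples in higher dimensions}\label{examples}

\subsection{Manifolds of Kummer type}

Let $n\ge3$ be odd and let $E=\CC/\ZZ[\omega]$. Let $\Delta\subset\{\pm1\}^n$ be the group of even sign changes, and put $Z=E^n/\Delta$. This is a double cover of $(E/{\pm1})^n=(\PP^1)^n$, branched over the $4n$ divisors on which one coordinate is a branch point of $E\to\PP^1$.

We recall the resolution of $Z$ from \cite[\S2]{CH}. Start with $X_1=E$ and $\iota_1=-1$. Given $(X_k,\iota_k)$, blow up the fixed locus of $\iota_k\times(-1)$ in $X_k\times E$, and let $X_{k+1}$ be the quotient by this involution. Let $\iota_{k+1}$ be induced by $1\times(-1)$. At every step the fixed locus of $\iota_k$ is a smooth divisor, so the centre of the blow-up is smooth of codimension two. Thus $X_n\to Z$ is a projective resolution with trivial canonical bundle.

The holomorphic forms on $X_n$ are the $\Delta$-invariant forms on $E^n$, so they exist only in degrees $0$ and $n$. The group $\ZZ[\omega]^n\rtimes\Delta$ is generated by elements with fixed points on $\CC^n$, namely by those which act as $z\mapsto -z+\ell$ in two coordinates and trivially in the others. Hence $Z$ is simply connected \cite{Armstrong}. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kollar}. So $X_n$ satisfies the assumptions of Proposition \ref{sunada}.

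The group $G_n=(E[2]\rtimes\mu_3)^n$ and complex conjugation commute with all sign changes of $E^n$. They therefore act at every step of the construction. We call $\rho$ the resulting antiholomorphic involution of $X_n$. Identify $E[2]$ with $\ZZ[\omega]/2=\FF_4$. Then $\mu_3$ acts as $\FF_4^*$, and conjugation acts as $t\mapsto t^2$. For $\varepsilon\in\{1,2\}^{n-1}$ consider the group of translations
\[
U_\varepsilon=\{(t^{\varepsilon_1},\ldots,t^{\varepsilon_{n-1}},t)\colon t\in\FF_4\}\subset E[2]^n.
\]
It is normalized by $\rho$. Finally, let $F_i\in\HH^2(X_n,\ZZ)$ be the fibre class of the $i$-th projection $X_n\to\PP^1$.

\begin{lemma}\label{distinct}
Let $f$ be a holomorphic automorphism of $X_n$ such that $f^*F_i=F_i$ for all $i$ and $fU_\varepsilon f^{-1}=U_\delta$. Then $\varepsilon=\delta$.
\end{lemma}

\begin{proof}
The $i$-th projection has connected fibres, so it is given by the complete linear system $|F_i|$. Hence $f$ covers an automorphism $f_1\times\cdots\times f_n$ of $(\PP^1)^n$. It also descends to $Z$, which is the normalization of $(\PP^1)^n$ in the function field of $X_n$. Each $f_i$ thus preserves the four branch points, and lifts to an automorphism $z\mapsto\alpha_iz+\beta_i$ of $E$ with $\alpha_i\in\mu_6$ and $\beta_i\in E[2]$.

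The product of these lifts induces $f$ on $Z$ up to the covering involution, which we remove by changing the sign of one lift. So conjugation by $f$ multiplies the $i$-th coordinate of $E[2]^n=\FF_4^n$ by an element of $\FF_4^*$. On $U_\varepsilon$, the $i$-th coordinate is an $\FF_4$-linear function of the last one if and only if $\varepsilon_i=1$. This property is unchanged by rescaling the coordinates.
\end{proof}

\begin{theorem}\label{many}
For a very general $G_n$-invariant \kh{} class $\kappa$ on $X_n$, the $2^{n-1}$ quotients $X_n/U_\varepsilon$ are strongly isospectral, pairwise non-isometric \CY{} $n$-folds.
\end{theorem}

\begin{proof}
A nontrivial element $\tau\in U_\varepsilon$ has all coordinates nonzero. All such translations are conjugate under $\mu_3^n$, so the groups $U_\varepsilon$ are almost conjugate. Since $n$ is odd, every $d\in\Delta$ has an entry $+1$, and the equation $z+\tau=dz$ has no solution in $E^n$. Hence $U_\varepsilon$ acts freely on $Z$, and so on $X_n$. Proposition \ref{sunada} shows that the quotients are strongly isospectral \CY{} manifolds.

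Put $\Pi=\HH^2(X_n,\mathbb Q)^{G_n}$. As $h^{2,0}(X_n)=0$, the invariant \kh{} classes form a nonempty open subset of $\Pi\otimes\mathbb R$. We take $\kappa$ outside all proper rational subspaces.

An isometry $X_n/U_\varepsilon\to X_n/U_\delta$ lifts to an isometry $f$ of $X_n$ with $fU_\varepsilon f^{-1}=U_\delta$. For holonomy $\SU(n)$ with $n\geq3$, the only parallel $2$-forms are the multiples of the \kh{} form. So either $f$ is holomorphic and $f^*\kappa=\kappa$, or $f$ is antiholomorphic and $f^*\kappa=-\kappa$. The kernels of $f^*\mp1$ are rational subspaces. By the choice of $\kappa$, it follows that $f^*$ is respectively $1$ or $-1$ on all of $\Pi$. Now $F_i\in\Pi$ and $\rho^*F_i=-F_i$. Lemma \ref{distinct}, applied to $f$ or to $f\rho$, gives $\varepsilon=\delta$.
\end{proof}

\subsection{Complete intersections of cubics}

Consider the two groups of order $81$
\begin{align*}
P_1&=\langle a,b\mid a^9=b^9=1,\ bab^{-1}=a\rangle=\ZZ/9\times\ZZ/9,\\
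P_2&=\langle a,b\mid a^9=b^9=1,\ bab^{-1}=a^4\rangle=\ZZ/9\rtimes\ZZ/9.
\end{align*}
In both, $C=\langle a^3,b^3\rangle\cong(\ZZ/3)^2$ is central, with quotient $V\cong(\ZZ/3)^2$. We identify the two copies of $C$, and of $V$, by means of the generators. Since $1+4^j+4^{2j}\equiv3\pmod9$, in both groups
\begin{equation}\label{cubes}
(a^ib^j)^3=a^{3i}b^{3j}.
\end{equation}
In particular every element of order three lies in $C$.

Write $\widehat C$ and $\widehat V$ for the character groups. The regular representation of each $P_j$ is the sum of the representations induced from the characters $\chi\in\widehat C$. It therefore has coordinates $x_{\chi,v}$ indexed by $\widehat C\times V$, in which $P_j$ acts by monomial matrices with nonzero entries in $\mu_3$. The underlying permutations are translations of the index $v$, and $C$ acts diagonally through the characters $\chi$. This embeds both groups in
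\[
Q=\mu_3^{\widehat C\times V}\rtimes V\subset\GL_{81}(\CC),
\]
and the two embeddings agree on $C$.

\begin{lemma}\label{gassmann}
The subgroups $P_1$ and $P_2$ are almost conjugate in $Q$.
\end{lemma}

\begin{proof}
An element of $Q$ with nonzero image in $V$ permutes the coordinates in cycles of length three. Up to conjugation by diagonal elements of $Q$, it is determined by this image and by the products of its entries along the cycles. These products are the diagonal entries of its cube. By (\ref{cubes}), the bijection $a^ib^j\mapsto a^ib^j$ thus preserves conjugacy classes outside $C$, and on $C$ it is the identity.
\end{proof}

Let $W\subset\PP^{80}$ be defined by the $27$ cubic equations
\begin{equation}\label{diagonal}
\sum_{\chi\in\widehat C}\ \sum_{v\in V}c_{k,\theta,\chi}\,\theta(v)\,x_{\chi,v}^3=0,\qquad k\in\{1,2,3\},\quad\theta\in\widehat V,
\end{equation}
with general coefficients $c_{k,\theta,\chi}\in\CC$. The group $Q$ preserves each equation up to a scalar, so it acts on $W$.

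\begin{lemma}\label{minors}
All maximal minors of the $27\times81$ coefficient matrix of \textup{(\ref{diagonal})} are nonzero.
\end{lemma}

\begin{proof}
A choice of $27$ columns is a family of subsets $S_\chi\subset V$ with $\sum_\chi|S_\chi|=27$. We have to show that the corresponding minor is a nonzero polynomial in the $c_{k,\theta,\chi}$. Its Laplace expansion is a sum over the partitions of the rows into sets $R_\chi$ with $|R_\chi|=|S_\chi|$. Different partitions give different monomials, and the coefficient of a partition is
\[
\pm\prod_\chi\det\big[\theta(v)\big]_{(k,\theta)\in R_\chi,\ v\in S_\chi}.
\]

For a set $R$ of rows, let $\rk_\chi(R)$ be the rank of the matrix $[\theta(v)]$ with $(k,\theta)\in R$ and $v\in S_\chi$. By the matroid partition theorem \cite{EF}, the rows can be partitioned into sets with $\rk_\chi(R_\chi)=|R_\chi|$, provided that
\[
|R|\le\sum_\chi\rk_\chi(R)\qquad\text{for all }R.
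\]
Such a partition has $|R_\chi|\le|S_\chi|$, hence $|R_\chi|=|S_\chi|$ for all $\chi$, and its coefficient is nonzero.

To check the inequality, suppose that $R$ involves $r$ distinct characters $\theta$, so that $|R|\le3r$. The character table of $V$ is three times a unitary matrix. Its $r\times|S_\chi|$ submatrix therefore has singular values at most $3$, and the sum of their squares is $r|S_\chi|$. So $\rk_\chi(R)\ge r|S_\chi|/9$, and $\sum_\chi\rk_\chi(R)\geq3r$.
\end{proof}

\begin{theorem}\label{fundamental}
With the Ricci-flat metrics defined by the hyperplane class of $W$, the quotients $W/P_1$ and $W/P_2$ are strongly isospectral \CY{} manifolds of dimension $53$. Their fundamental groups are the abelian group $\ZZ/9\times\ZZ/9$ and the non-abelian group $\ZZ/9\rtimes\ZZ/9$.
\end{theorem}

\begin{proof}
By Lemma \ref{minors}, every point of $W$ has at least $28$ nonzero coordinates, and the Jacobian matrix of (\ref{diagonal}) has rank $27$ there. So $W$ is a smooth complete intersection of dimension $53$. The degrees add up to $81$, so its canonical bundle is trivial. By the Lefschetz theorem it is simply connected and $h^{q,0}(W)=0$ for $0<q<53$.

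A nontrivial element of $C$ has three eigenspaces, each a coordinate subspace of dimension $27$. Hence it has no fixed point on $W$. As all elements of order three lie in $C$, both $P_1$ and $P_2$ act freely. We conclude by Lemma \ref{gassmann} and Proposition \ref{sunada}.
\end{proof}

\end{document}
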